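\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dv}{\,d{\rm vol}_\Sigma}

\begin{document}

\title[Minkowski-type inequalities on submanifolds]
{Minkowski-type inequalities on Euclidean submanifolds below the Willmore exponent: sharpness and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that round spheres uniquely minimize the $L^p$-norm of the mean curvature among closed $n$-dimensional submanifolds of $\R^{n+m}$ of given volume, for a range of exponents which extends below $2$. No convexity or embeddedness is assumed. In every dimension and codimension the result holds for $p\geq\sqrt\pi$. For $m\leq4$ it holds for $p\geq p_n$, where $p_2=\pi/2$ and $p_n=1+\frac{\log n}{2n}+O(\frac1n)$. The range previously known in this generality was $p\geq2$, due to J.~Case and D.~Mengesha. The endpoint $p=1$, which is the conjectured Minkowski inequality, is not reached. Our estimates follow from a single isoperimetric inequality in which, for $m\leq4$, the coefficients of the boundary term and of the curvature term are simultaneously optimal; its extremals are precisely the flat balls and the round spheres. The proof is based on optimal transport between the submanifold and the ambient space. We also give an application to the lowest eigenvalue of Schr\"odinger operators with a curvature potential.
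\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a compact $n$-dimensional submanifold of $\R^{n+m}$, $n\geq2$, and let $H$ be its mean curvature vector, i.e., the trace of the second fundamental form. Michael and Simon \cite{MS} and Allard \cite{Allard} showed that the volume $|\Sigma|$ is controlled by $|\partial\Sigma|$ and $\int_\Sigma|H|$. The sharp form of this estimate,
\begin{equation}\label{MS-sharp}
|\partial\Sigma|+\int_\Sigma|H|\dv\geq n\omega_n^{\frac1n}|\Sigma|^{\frac{n-1}n},
\end{equation}
was obtained by Brendle \cite{Brendle} for $m\leq2$, see also Brendle and Eichmair \cite{BE}, and recently by Han and Xu \cite{HX} for $m\leq4$. Here and below, $\omega_n$ is the volume of the unit ball of $\R^n$, and $\sigma_n$ is the volume of the unit sphere $\mathbb S^n$. Submanifolds are smooth and immersed, and they are called closed if they are compact without boundary.

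Flat balls give equality in \eqref{MS-sharp}, but round spheres do not. For closed submanifolds one expects instead that
\begin{equation}\label{Lp-Minkowski}
\int_\Sigma\left(\frac{|H|}n\right)^p\dv\geq\sigma_n^{\frac pn}|\Sigma|^{1-\frac pn},
\end{equation}
i.e., that round spheres minimize $\int_\Sigma|H|^p$ when the volume is fixed. By H\"older's inequality, \eqref{Lp-Minkowski} becomes stronger as $p$ decreases.

For $p=1$ and convex hypersurfaces, \eqref{Lp-Minkowski} is the classical inequality of Minkowski. Guan and Li \cite{GL} extended it to star-shaped mean-convex hypersurfaces. It also holds for outward minimizing ones, by the inverse mean curvature flow of Huisken and Ilmanen or by nonlinear potential theory, see Agostiniani, Fogagnolo and Mazzieri \cite{AFM}. For embedded surfaces in $\R^3$, Dalphin, Henrot, Masnou and Takahashi \cite{DHMT} asked whether all such assumptions can be dropped. This has just been confirmed, see Li and Li \cite{LL}, Fogagnolo and Mazzieri \cite{FM}, and \cite{MW}. In higher dimensions the case $p=1$ is a well-known open problem, even for mean-convex hypersurfaces.

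For \textit{arbitrary} closed submanifolds, \eqref{Lp-Minkowski} with $p=n$ is the Fenchel--Willmore inequality of Chen \cite{Chen}. Case and Mengesha \cite[Corollary 1.7]{CM} recently reached the exponent $p=2$ in every dimension and codimension. Their proof relies on the conformal invariance of the $L^2$-Michael--Simon inequality, which is tied to that exponent. To our knowledge, \eqref{Lp-Minkowski} has not been available in this generality for any $p<2$, not even for hypersurfaces of dimension $n\geq3$.

The aim of this paper is to go below $p=2$, and to approach $p=1$ as the dimension grows. The relevant exponent is
\begin{equation}\label{pn}
p_n=\frac{\sigma_{n-1}}{\omega_{n-1}}\left(\frac{\omega_n}{\sigma_n}\right)^{\frac{n-1}n}=1+\frac{\log n}{2n}+O\Big(\frac1n\Big).
\end{equation}
For instance, $p_2=\frac\pi2$, $p_3\approx1.42$, $p_{10}\approx1.17$ and $p_{100}\approx1.03$. We begin with an isoperimetric inequality having two optimal constants.

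\begin{theorem}\label{main-1}
Let $n\geq2$, $1\leq m\leq4$, and let $\Sigma$ be a compact $n$-dimensional submanifold of $\R^{n+m}$, possibly with boundary. Then, for $p=p_n$,
\begin{equation}\label{main-ineq-1}
\frac{|\partial\Sigma|}{n\omega_n^{\frac1n}|\Sigma|^{\frac{n-1}n}}+\frac1{\sigma_n^{\frac pn}|\Sigma|^{1-\frac pn}}\int_\Sigma\left(\frac{|H|}n\right)^p\dv\geq1.
\end{equation}
Equality holds if and only if $\Sigma$ is a flat round ball or a round sphere.
\end{theorem}

For minimal submanifolds, \eqref{main-ineq-1} is the sharp isoperimetric inequality of \cite{Brendle,HX}. For closed submanifolds it has the following consequence.

\begin{corollary}\label{cor-1}
Let $n\geq2$, $1\leq m\leq4$ and $p\geq p_n$. Then \eqref{Lp-Minkowski} holds for every closed $n$-dimensional submanifold of $\R^{n+m}$, with equality precisely for round spheres.
\end{corollary}

To treat higher codimensions we need some notation. For an integer $k\geq2$, let $Z_k$ be the first coordinate of a uniformly distributed random point of $\mathbb S^{k-1}$. Writing $\E$ for the expectation and $t_+=\max\{t,0\}$, we have
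\begin{equation}\label{moments}
M_{j,k}:=\E(Z_k)_+^j=\frac{\Gamma(\frac k2)\Gamma(\frac{j+1}2)}{2\sqrt\pi\,\Gamma(\frac{j+k}2)}=\frac{\sigma_{j+k-1}}{\sigma_j\sigma_{k-1}},\qquad j\geq1.
\end{equation}
We set
$$
\theta_{n,k}=\frac{\sigma_{n+k-1}}{\sigma_{k-1}},\qquad
p_{n,k}=\frac{M_{n,k}^{\frac{n-1}n}}{M_{n-1,k}},\qquad
\overline p_n=\frac{\sigma_{n-1}}{\sigma_n^{\frac{n-1}n}}.
$$
Note that $\theta_{n,2}=\omega_n$ and $p_{n,2}=p_n$. In Proposition \ref{exponents} we check that $1<p_{n,k}<\overline p_n\leq\sqrt\pi$, and that $p_{n,k}\to1$ as $n\to\infty$ for fixed $k$.

\begin{theorem}\label{main-2}
Let $n,k\geq2$, and let $\Sigma$ be a compact $n$-dimensional submanifold of $\R^{n+k+2}$, possibly with boundary. Then, for $p=p_{n,k}$,
\begin{equation}\label{main-ineq-2}
\frac{|\partial\Sigma|}{n\theta_{n,k}^{\frac1n}|\Sigma|^{\frac{n-1}n}}+\frac1{\sigma_n^{\frac pn}|\Sigma|^{1-\frac pn}}\int_\Sigma\left(\frac{|H|}n\right)^p\dv\geq1.
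\end{equation}
Equality holds if and only if $\Sigma$ is a round sphere, or $k=2$ and $\Sigma$ is a flat round ball.
\end{theorem}

\begin{corollary}\label{cor-2}
Inequality \eqref{Lp-Minkowski} holds for every closed $n$-dimensional submanifold of $\R^{n+m}$, with equality precisely for round spheres, in each of the following cases$:$
\begin{itemize}
\item[(i)] $p\geq\sqrt\pi$, with $n\geq2$ and $m\geq1$ arbitrary$;$
\item[(ii)] $p>1$ and $m\geq1$ arbitrary, with $n\geq n_0(p,m)$.
\end{itemize}
\end{corollary}

We emphasize that the range $1\leq p<p_{n,k}$, and in particular the Minkowski inequality itself, is not settled here; see Remark \ref{remark-limit}.

Our starting point is the proof by Balogh and Krist\'aly \cite{BK} of the sharp logarithmic-Sobolev inequality on submanifolds, which goes back to Brendle \cite{Brendle-log} in the compact case. They couple a measure on $\Sigma$ with a radial measure on $\R^{n+m}$ and use the Monge--Amp\`ere equation integrated along the normal spaces, see also Wang \cite{Wang} and McCann and Pass \cite{MP}. The decisive feature of their argument is that the term $\langle H,v\rangle$ in the Jacobian is \textit{integrated} in the normal variable $v$, instead of being estimated by $|H||v|$. We follow this idea, but we keep the $n$-th power in the determinant-trace inequality, so that nothing is lost on round spheres. Two further ingredients are needed. The first is a sharp one-dimensional inequality which identifies the exponent $p_{n,k}$ (Proposition \ref{one-dim}). The second is a weighted form of the radial estimate of Han and Xu \cite{HX}, which gains two codimensions (Lemma \ref{fiber}).

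With the Gaussian target of \cite{BK}, the method also controls a gradient term. Let $\lambda_0$ denote the lowest eigenvalue.

\begin{theorem}\label{main-3}
Let $n\geq2$, $m\geq1$, $p\geq\overline p_n$ and $0<g\leq\pi n\,\sigma_n^{-2/n}\,\overline p_n/p$. If $\Sigma$ is a closed connected $n$-dimensional submanifold of $\R^{n+m}$ with $|\Sigma|=\sigma_n$, then
\begin{equation}\label{eigenvalue}
\lambda_0\left(-\Delta^\Sigma+g\left(\frac{|H|}n\right)^p\right)\geq g,
\end{equation}
with equality if and only if $\Sigma$ is a round sphere.
\end{theorem}

For closed plane curves, the analogue of \eqref{eigenvalue} with $p=2$ and $g\leq\frac14$ is due to Exner, Harrell and Loss \cite{EHL}. For $n\geq3$, $p=2$ and $g\leq\frac{n(n-2)}4$, inequality \eqref{eigenvalue} follows from \cite{CM}. For surfaces and $p=2$, Theorem \ref{main-3} covers $0<g\leq\sqrt\pi/4$.

Section \ref{section-2} contains the transport identity and the estimate along the normal spaces. Theorems \ref{main-1} and \ref{main-2} and their corollaries are proved in Section \ref{section-3}, and Theorem \ref{main-3} in Section \ref{section-4}. The properties of the exponents and the one-dimensional inequality are established in the Appendix.

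\section{Optimal transport and normal fibers}\label{section-2}

Let $\Sigma$ be a compact $n$-dimensional submanifold of $\R^{n+m}$; a point of $\Sigma$ and its position vector are denoted by the same letter. We write $\nabla^\Sigma$, $\Delta^\Sigma$ and $D^2_\Sigma$ for the gradient, Laplacian and Hessian of $\Sigma$, $II$ for the second fundamental form, and $\eta$ for the outward unit conormal along $\partial\Sigma$. Given $u\in C^2(\Sigma)$ and $(x,v)$ in the normal bundle $T^\perp\Sigma$, we put
$$
\Phi(x,v)=\nabla^\Sigma u(x)+v,\qquad Q(x,v)=D^2_\Sigma u(x)-\langle II(x),v\rangle.
$$
Clearly, $|\Phi(x,v)|^2=|\nabla^\Sigma u(x)|^2+|v|^2$.

The next statement is the form taken by \cite[Theorem 2.1]{BK} when the potential $u$ is prescribed instead of the measure on $\Sigma$. This viewpoint is that of \cite[Theorem 1.1]{HX}, and it comes from the ABP method of Cabr\'e \cite{Cabre} and Brendle \cite{Brendle}. We include the short proof.

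\begin{proposition}\label{transport}
Let $u\in C^2(\Sigma)$ satisfy $\langle\nabla^\Sigma u,\eta\rangle=1$ on $\partial\Sigma$. Let $U$ be the open unit ball of $\R^{n+m}$; if $\partial\Sigma=\emptyset$, we also allow $U=\R^{n+m}$. Then there is a Borel set $A\subset T^\perp\Sigma$ such that
\begin{itemize}
\item[(i)] every fiber $A_x=A\cap T_x^\perp\Sigma$ is convex, possibly empty$;$
\item[(ii)] on $A$ we have $Q\geq0$, and therefore
\begin{equation}\label{det-trace}
0\leq(\det Q(x,v))^{\frac1n}\leq\ell_x(v):=\frac{\Delta^\Sigma u(x)-\langle H(x),v\rangle}n;
\end{equation}
\item[(iii)] for every integrable Borel function $G:U\to\R$,
\begin{equation}\label{MA}
\int_UG(y)\,dy=\int_\Sigma\int_{A_x}G(\Phi(x,v))\det Q(x,v)\,dv\dv(x).
\end{equation}
\end{itemize}
\end{proposition}

{\it Proof.} For $x\in\Sigma$, let $C_x$ be the set of those $y\in U$ for which $x$ is a global minimum point of $u-\langle\cdot,y\rangle$ on $\Sigma$. These sets are convex and they cover $U$. If $x\in\partial\Sigma$, then $C_x=\emptyset$, because $\langle\nabla^\Sigma u-y,\eta\rangle>0$ for $|y|<1$. If $x$ is an interior point and $y\in C_x$, the first and second derivative tests give $y=\Phi(x,v)$ for some $v\in T_x^\perp\Sigma$ with $Q(x,v)\geq0$.

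The map $I:\Sigma\to\R^{n+m+1}$, $I(x)=(x,u(x))$, is locally injective, and $C_x$ depends only on $I(x)$. We cover $\Sigma$ by compact sets $E_1,\dots,E_l$ on which $I$ is injective, and we set
$$
\Sigma'=\bigcup_{i=1}^l\Big(E_i\setminus I^{-1}\big(I(E_1\cup\dots\cup E_{i-1})\big)\Big).
$$
This is a Borel set, and $I:\Sigma'\to I(\Sigma)$ is bijective. The set $A=\{(x,v):x\in\Sigma',\ \Phi(x,v)\in C_x\}$ satisfies (i) and (ii).

The convex function $u^*(y)=\max_{x\in\Sigma}(\langle x,y\rangle-u(x))$ is differentiable at a.e.\ $y\in U$. For such $y$, the relation $y\in C_x$ determines the position $\nabla u^*(y)$ of $x$, and then also $u(x)$. Hence a.e.\ $y\in U$ has exactly one preimage under $\Phi$ in $A$. The map $\Phi$ is of class $C^1$, and its differential is block triangular, with diagonal blocks $Q$ and the identity. Thus \eqref{MA} follows from the area formula. \hfill$\square$

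\medskip

When $G$ is a probability density, the inner integral in \eqref{MA} is the density of a probability measure on $\Sigma$, and $\nabla u^*$ is the optimal map from $G\,dy$ to this measure. We shall also apply \eqref{MA} to a function $G$ which \textit{changes sign}. The following lemma allows us to use \eqref{det-trace} nevertheless. For $m=4$ and constant $\ell$ it is due to Han and Xu \cite[Section 3]{HX}, who use the spherical Steiner formula and the Gauss--Bonnet theorem. Since we need the weight, we argue instead by central projection.

\begin{lemma}\label{fiber}
Let $m\geq4$, let $K\subseteq\R^m$ be convex, let $\ell:\R^m\to\R$ be affine, and let $\chi\in C^1([0,\infty))$ be non-negative with compact support. Then
\begin{equation}\label{fiber-ineq}
-\int_{\R^m\setminus K}\ell(v)_+^n\,\chi'(|v|^2)\,dv\geq0.
\end{equation}
\end{lemma}

{\it Proof.} Since $\partial K$ is a null set, we may assume that $K$ is closed. Let $B_r$ be the open ball of radius $r$ about the origin. For a Borel set $E\subseteq\R^m$ we define
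$$
J_E(r)=\frac1r\int_{E\cap\partial B_r}\ell_+^n\,d\mathcal H^{m-1},\qquad r>0.
$$
With $K^c=\R^m\setminus K$, the left-hand side of \eqref{fiber-ineq} equals $-\frac12\int_0^\infty\chi'(t)J_{K^c}(\sqrt t)\,dt$, and $J_{K^c}(0^+)=0$. After an integration by parts, it suffices to prove that $J_{K^c}$ is non-decreasing.

We first observe that $J_\Pi$ is non-decreasing for every half-space $\Pi$. Indeed, the function $h=\mathbf 1_\Pi\,\ell_+^n\geq0$ depends only on the orthogonal projection $w$ of $v$ onto some two-dimensional subspace. Consequently,
$$
J_\Pi(r)=\sigma_{m-3}\int_{\{w\in\R^2:|w|<r\}}h(w)(r^2-|w|^2)^{\frac{m-4}2}\,dw,
$$
which is non-decreasing because $m\geq4$.

Now fix $0<r<r'$. If $K\cap B_r=\emptyset$, there is an open half-space $\Pi$ with $B_r\subset\Pi\subset K^c$. In this case $J_{K^c}(r)=J_\Pi(r)\leq J_\Pi(r')\leq J_{K^c}(r')$.

Otherwise, let $a$ be a minimum point of $\ell$ on $K\cap\overline B_r$. The open convex set $D=\{v\in B_r:\ell(v)<\ell(a)\}$ does not meet $K$. If $D=\emptyset$, we put $\Pi=\emptyset$. If $D\neq\emptyset$, we choose an open half-space $\Pi$ with $D\subset\Pi\subset K^c$; then $a\in\overline D\subset\overline\Pi$. In both cases the set $E=\R^m\setminus(K\cup\overline\Pi)$ has the following properties:
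\begin{itemize}
\item[(a)] its complement is star-shaped with respect to $a$;
\item[(b)] $\ell\geq\ell(a)$ on $E\cap\partial B_r$.
\end{itemize}
We write a point of $E\cap\partial B_r$ as $v=a+t\omega$ with $t>0$ and $|\omega|=1$, and we set $\beta=\langle a,\omega\rangle$. Since $|v|\geq|a|$, we have $t+2\beta\geq0$. In these coordinates,
\begin{equation}\label{projection}
\frac1r\,d\mathcal H^{m-1}(v)=\frac{t^{m-1}}{\langle v,\omega\rangle}\,d\omega=t^{m-3}\,\frac{t^2}{t+\beta}\,d\omega.
\end{equation}
The same ray meets $\partial B_{r'}$ at a point $v'=a+t'\omega$ with $t'>t$. By (a) we have $v'\in E$. By (b) the affine function $\ell$ is non-decreasing along the ray, so $\ell(v')\geq\ell(v)$. Finally, the density in \eqref{projection} does not decrease from $t$ to $t'$, since the derivative of $t^2/(t+\beta)$ is $t(t+2\beta)/(t+\beta)^2$. Integrating in $\omega$, we obtain $J_E(r)\leq J_E(r')$. As $J_{K^c}=J_\Pi+J_E$, the proof is complete. \hfill$\square$

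\medskip

Combining the last two results, we obtain the estimate on which Theorem \ref{main-2} rests.

\begin{proposition}\label{key}
Let $m=k+2$ with $k\geq2$, and let $u$ be as in Proposition \ref{transport}. Put $\Omega=\{|\nabla^\Sigma u|<1\}$ and $\rho=\sqrt{1-|\nabla^\Sigma u|^2}$ on $\Omega$. Then
\begin{equation}\label{key-ineq}
\theta_{n,k}\leq\int_\Omega\rho^{k-2}\;\E\left(\frac{\Delta^\Sigma u+\rho|H|Z_k}n\right)_+^n\dv.
\end{equation}
\end{proposition}

{\it Proof.} Let $\chi\geq0$ be a $C^1$ function with compact support in $(0,1)$ and $\int\chi=1$. We apply \eqref{MA} on the unit ball with $G(y)=-\frac1\pi\chi'(|y|^2)$. Note that
\begin{equation}\label{two-variables}
-\frac1\pi\int_{\R^2}\chi'(t+|w|^2)\,dw=\chi(t),\qquad t\geq0.
\end{equation}
Hence the left-hand side of \eqref{MA} equals
\begin{equation}\label{left}
\int_{\R^{n+k}}\chi(|y|^2)\,dy=\frac{\sigma_{n+k-1}}2\int_0^1\chi(t)\,t^{\frac{n+k}2-1}dt.
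\end{equation}

Only points $x\in\Omega$ contribute to the right-hand side. For such $x$ and $0<\lambda<1$, let
$$
K_\lambda=\{v\in A_x:(\det Q(x,v))^{\frac1n}>\lambda^{\frac1n}\ell_x(v)\}.
$$
This set is convex, because $Q$ is affine in $v$ and $\det^{1/n}$ is concave on non-negative definite matrices. By \eqref{det-trace} we have $\mathbf 1_{A_x}\det Q=\int_0^1\mathbf 1_{K_\lambda}(\ell_x)_+^n\,d\lambda$. Applying Lemma \ref{fiber} to each $K_\lambda$, with the function $\chi(s+\cdot)$ and $s=|\nabla^\Sigma u(x)|^2$, we get
$$
\int_{A_x}G(\Phi(x,v))\det Q(x,v)\,dv\leq\int_{T_x^\perp\Sigma}G(\Phi(x,v))\,\ell_x(v)_+^n\,dv.
$$
In the last integral we use \eqref{two-variables} in two directions orthogonal to $H(x)$, and polar coordinates in the remaining $k$ directions. It becomes
$$
\frac{\sigma_{k-1}}2\int_s^1\chi(t)(t-s)^{\frac{k-2}2}\,\E\left(\frac{\Delta^\Sigma u(x)+\sqrt{t-s}\,|H(x)|Z_k}n\right)_+^ndt.
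$$
For each $c\in\R$, the function $r\mapsto\E(c+rZ_k)_+^n$ is even and convex, so it is non-decreasing on $[0,\infty)$. Since also $k\geq2$, we obtain an upper bound by replacing $\sqrt{t-s}$ with $\rho(x)$. Thus \eqref{left} is at most $\sigma_{k-1}/2$ times the right-hand side of \eqref{key-ineq}. It remains to let $\chi$ concentrate at $t=1$. \hfill$\square$

\section{Proof of Theorems \ref{main-1}\&\ref{main-2} and Corollaries \ref{cor-1}\&\ref{cor-2}}\label{section-3}

A submanifold of $\R^{n+m}$ with $m\leq4$ is also a submanifold of $\R^{n+4}$. Therefore Theorem \ref{main-1} is the case $k=2$ of Theorem \ref{main-2}, and we only need to prove the latter. Throughout this section we write
$$
p=p_{n,k},\qquad\alpha=M_{n,k}^{\frac1n}=\left(\frac{\theta_{n,k}}{\sigma_n}\right)^{\frac1n},\qquad b=\frac{|H|}n.
$$

\subsection{Proof of inequality \eqref{main-ineq-2}}
Both terms in \eqref{main-ineq-2} are invariant under dilations, so we may assume that $|\Sigma|=\sigma_n$. Then \eqref{main-ineq-2} is equivalent to
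\begin{equation}\label{deficit}
\mathcal D(\Sigma):=|\partial\Sigma|+n\alpha\int_\Sigma(b^p-1)\dv\geq0.
\end{equation}
Assume that $\mathcal D(\Sigma)\leq0$; we shall show that $\mathcal D(\Sigma)=0$. Since $\mathcal D$ is additive, some connected component $\Sigma_0$ of $\Sigma$ satisfies $\mathcal D(\Sigma_0)\leq0$. Let $\varepsilon=-\mathcal D(\Sigma_0)/(n|\Sigma_0|)\geq0$, and consider the problem
\begin{equation}\label{Neumann}
\frac1n\Delta^\Sigma u=\alpha(1-b^p)-\varepsilon\ \text{ in }\Sigma_0,\qquad\langle\nabla^\Sigma u,\eta\rangle=1\ \text{ on }\partial\Sigma_0.
\end{equation}
Our choice of $\varepsilon$ is exactly the compatibility condition, and the right-hand side is Lipschitz. Hence \eqref{Neumann} has a solution $u\in C^2(\Sigma_0)$.

We apply Proposition \ref{key} on $\Sigma_0$. Then we use $\varepsilon\geq0$, $\rho\leq1$ and the monotonicity of $r\mapsto\E(c+rZ_k)_+^n$ on $[0,\infty)$, and finally Proposition \ref{one-dim}. This yields
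\begin{align}\label{chain}
\nonumber\alpha^n\sigma_n&\leq\int_\Omega\rho^{k-2}\,\E\big(\alpha(1-b^p)-\varepsilon+\rho\,bZ_k\big)_+^n\dv\\
&\leq\int_\Omega\E\big(\alpha(1-b^p)+bZ_k\big)_+^n\dv\\
\nonumber&\leq\alpha^n|\Omega|\leq\alpha^n|\Sigma_0|\leq\alpha^n\sigma_n.
\end{align}
Thus equality holds throughout. In particular, $\Sigma_0=\Sigma$, the set $\Omega$ has full measure, and both integrands are equal to $\alpha^n>0$ a.e. If $\varepsilon$ were positive, the first integrand would be strictly smaller than the second one. Therefore $\varepsilon=0$, i.e., $\mathcal D(\Sigma)=0$, and \eqref{deficit} follows.

\subsection{The equality case in \eqref{main-ineq-2}}
Round spheres clearly give equality, and so do flat round balls when $k=2$. Conversely, assume that $\mathcal D(\Sigma)=0$. By the previous argument, $\Sigma$ is connected and equality holds throughout \eqref{chain}. It follows that $\rho^{k-2}=1$ a.e.\ and, by the equality case of Proposition \ref{one-dim}, that $b\in\{0,1\}$ a.e. Since $b$ is continuous, there are two possibilities.

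\textit{Case 1: $b\equiv1$.} Then $|\partial\Sigma|=\mathcal D(\Sigma)=0$, so $\Sigma$ is closed, and $\int_\Sigma b^n\dv=\sigma_n$. By the theorem of Chen \cite{Chen}, every closed immersed Euclidean submanifold of dimension $n\geq2$ satisfies
\begin{equation}\label{Chen-ineq}
\int_\Sigma\left(\frac{|H|}n\right)^n\dv\geq\sigma_n,
\end{equation}
with equality only for embedded round spheres. Hence $\Sigma$ is a round sphere.

\textit{Case 2: $b\equiv0$.} Then $|\partial\Sigma|=n\alpha\sigma_n>0$. The boundary condition in \eqref{Neumann} shows that $\rho<1$ near $\partial\Sigma$, so the identity $\rho^{k-2}=1$ forces $k=2$. Thus $\Sigma$ is a minimal submanifold of $\R^{n+4}$ with equality in \eqref{MS-sharp}. By \cite[Corollary 1.3]{HX} (see \cite{Brendle} for codimension at most two), equality in \eqref{MS-sharp} holds only for embedded flat round balls. \hfill$\square$

\medskip

\textit{Proof of Corollaries \ref{cor-1} and \ref{cor-2}.} Let $\Sigma\subset\R^{n+m}$ be closed, $k=\max\{2,m-2\}$ and $q\geq p=p_{n,k}$. H\"older's inequality and Theorem \ref{main-2} give
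$$
\left(\frac1{|\Sigma|}\int_\Sigma b^q\dv\right)^{\frac1q}\geq\left(\frac1{|\Sigma|}\int_\Sigma b^p\dv\right)^{\frac1p}\geq\left(\frac{\sigma_n}{|\Sigma|}\right)^{\frac1n}.
$$
This is \eqref{Lp-Minkowski} with exponent $q$, and equality holds precisely for round spheres. Corollary \ref{cor-1} is the case $k=2$, and Corollary \ref{cor-2} follows from Proposition \ref{exponents}. \hfill$\square$

\begin{remark}\label{remark-limit}\rm
The pointwise estimate used in \eqref{chain} admits no smaller exponent. Indeed, suppose that $\E(c(1-b^q)+bZ_k)_+^n\leq M_{n,k}$ for all $b\geq0$, with some $c,q>0$. Equality holds at $b=1$, and differentiation at that point gives $cq=M_{n,k}/M_{n-1,k}$. The choice $b=0$ gives $c\leq M_{n,k}^{1/n}$. Hence $q\geq p_{n,k}$. This is a limitation of the argument; we do not claim that \eqref{Lp-Minkowski} fails for smaller exponents.
\end{remark}

\section{Eigenvalue estimates on submanifolds}\label{section-4}

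Let $Z$ be a standard normal random variable. Its moments satisfy $\E Z_+^j=(2\pi)^{j/2}/\sigma_j$ for $j\geq1$. In particular,
\begin{equation}\label{Gauss-constants}
\overline\alpha:=(\E Z_+^n)^{\frac1n}=\sqrt{2\pi}\,\sigma_n^{-\frac1n},\qquad\overline p_n=\frac{(\E Z_+^n)^{\frac{n-1}n}}{\E Z_+^{n-1}}.
\end{equation}
As $k\to\infty$, the variables $\sqrt kZ_k$ converge to $Z$ in distribution, and their moments of each order remain bounded. Hence $p_{n,k}\to\overline p_n$. Multiplying \eqref{one-dim-ineq} by $k^{n/2}$ and passing to the limit, we obtain
\begin{equation}\label{one-dim-Gauss}
\E\big(\overline\alpha(1-b^{\overline p_n})+bZ\big)_+^n\leq\overline\alpha^n,\qquad b\geq0.
\end{equation}

\textit{Proof of Theorem \ref{main-3}.} We keep the notation $b=|H|/n$, and we set
$$
g_*=\frac n2\overline\alpha^2=\pi n\sigma_n^{-\frac2n},\qquad L=-\Delta^\Sigma+g_*(b^{\overline p_n}-1).
$$
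We claim that $\lambda_0(L)>0$ unless $\Sigma$ is a round sphere.

Assume that $\lambda_0(L)\leq0$, and let $f\in C^2(\Sigma)$ be a positive eigenfunction for $\lambda_0(L)$. The function $u=-\frac2{\overline\alpha}\log f$ satisfies
$$
\frac{\Delta^\Sigma u}n=-\frac2{n\overline\alpha}\frac{\Delta^\Sigma f}f+\frac{\overline\alpha}{2n}|\nabla^\Sigma u|^2\leq\overline\alpha(1-b^{\overline p_n})+\frac{\overline\alpha}{2n}|\nabla^\Sigma u|^2.
$$
By \eqref{one-dim-Gauss} and the triangle inequality in $L^n$, it follows that
$$
\E\left(\frac{\Delta^\Sigma u}n+bZ\right)_+^n\leq\overline\alpha^n\left(1+\frac{|\nabla^\Sigma u|^2}{2n}\right)^n.
$$
We apply \eqref{MA} with the standard Gaussian density on $U=\R^{n+m}$, and we use \eqref{det-trace}. Integration in the normal variable gives
\begin{align*}
1&\leq(2\pi)^{-\frac n2}\int_\Sigma e^{-\frac12|\nabla^\Sigma u|^2}\,\E\left(\frac{\Delta^\Sigma u}n+bZ\right)_+^n\dv\\
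&\leq\frac1{\sigma_n}\int_\Sigma e^{-\frac12|\nabla^\Sigma u|^2}\left(1+\frac{|\nabla^\Sigma u|^2}{2n}\right)^n\dv.
\end{align*}
The last integrand is at most $1$, with equality only where $\nabla^\Sigma u=0$. Since $|\Sigma|=\sigma_n$, the function $f$ is constant. The eigenvalue equation now gives $b\leq1$ on $\Sigma$. Thus equality holds in \eqref{Chen-ineq}, and $\Sigma$ is a round sphere, as claimed.

For general $p$ and $g$, the number $\vartheta=gp/(g_*\overline p_n)$ belongs to $(0,1]$. Since $(b^p-1)/p$ is non-decreasing in $p$, we have
$$
-\Delta^\Sigma+g(b^p-1)\geq\vartheta L
$$
in the sense of quadratic forms. Hence \eqref{eigenvalue} holds with strict inequality unless $\Sigma$ is a round sphere. On a round sphere of volume $\sigma_n$ we have $b\equiv1$, and equality holds. \hfill$\square$

\appendix
\section{}

We prove here the two statements about the variables $Z_k$ which were used above. Neither involves submanifolds.

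\subsection{Bounds for the exponents}

\begin{proposition}\label{exponents}
For $n,k\geq2$ we have $1<p_{n,k}<\overline p_n\leq\sqrt\pi$. Moreover, for fixed $k$,
$$
p_{n,k}=1+\frac{(k-1)\log n}{2n}+O\Big(\frac1n\Big)\quad\text{as }n\to\infty.
$$
\end{proposition}

{\it Proof.} For a non-constant random variable $Y\geq0$, let $P(Y)=(\E Y^n)^{\frac{n-1}n}/\E Y^{n-1}$. By H\"older's inequality $P(Y)>1$; in particular, $p_{n,k}>1$. The variable $Z$ has the law of $RZ_k$, where $R$ is the length of a standard Gaussian vector in $\R^k$, independent of $Z_k$. By \eqref{Gauss-constants} we get $\overline p_n=P(R)\,p_{n,k}>p_{n,k}$.

Next, $\overline p_2=\sqrt\pi$, and for $n\geq3$ we have
$$
\frac{\overline p_n^{\,n}}{\overline p_{n-1}^{\,n-1}}=q_n^{n-1},\qquad\text{where}\quad q_n=\frac{\sigma_{n-1}^2}{\sigma_n\sigma_{n-2}}=\frac{n-1}2\,\frac{\Gamma(\frac{n-1}2)^2}{\Gamma(\frac n2)^2}.
$$
By induction, it suffices to show that $q_n^{n-1}\leq\sqrt\pi$. For $n=3$ this reads $16/\pi^2\leq\sqrt\pi$. For $n\geq4$ we use the classical bound $\Gamma(x+1)^2>(x+\frac14)\Gamma(x+\frac12)^2$, $x\geq0$. It holds because the quotient of the two sides decreases when $x$ is replaced by $x+1$, and tends to $1$ at infinity. With $x=\frac n2-1$ we obtain
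$$
q_n^{n-1}<\Big(1-\frac1{2(n-1)}\Big)^{-(n-1)}\leq\Big(\frac65\Big)^3<\sqrt\pi.
$$

Finally, \eqref{moments} gives $M_{n,k}=c_kn^{-\frac{k-1}2}(1+O(\frac1n))$ with some $c_k>0$. The expansion follows from $p_{n,k}=M_{n,k}^{-1/n}\,M_{n,k}/M_{n-1,k}$. \hfill$\square$

\subsection{A sharp one-dimensional inequality}

\begin{proposition}\label{one-dim}
Let $n,k\geq2$, $p=p_{n,k}$ and $\alpha=M_{n,k}^{1/n}$. Then
\begin{equation}\label{one-dim-ineq}
\varphi(b):=\E\big(\alpha(1-b^p)+bZ_k\big)_+^n\leq\alpha^n\qquad\text{for all }b\geq0,
\end{equation}
with equality if and only if $b\in\{0,1\}$.
\end{proposition}

{\it Proof.} Clearly, $\varphi(0)=\varphi(1)=\alpha^n$. We determine the sign of $\varphi'$ in four steps, using that $1<p<2$ by Proposition \ref{exponents}.

\textit{Step 1: a Riccati equation.} For $s>-1$, let $F_j(s)=\E(s+Z_k)_+^j$, where $F_0(s)$ is the probability that $s+Z_k>0$. Then $F_j'=jF_{j-1}$ for $j\geq1$. The function
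$$
\mu(s)=\frac{F_n(s)}{F_{n-1}(s)}-s=\frac{\E\big[Z_k(s+Z_k)_+^{n-1}\big]}{F_{n-1}(s)}
$$
is of class $C^1$. Since $Z_k$ is symmetric and $|Z_k|\leq1$, we have $0\leq\mu\leq1$, and $\mu(s)=O(1/s)$ as $s\to\infty$. By the definition of $p$, we also have $\mu(0)=p\alpha$.

The density of $Z_k$ is proportional to $(1-z^2)^{\frac{k-3}2}$. An integration by parts therefore gives $\E[(1-Z_k^2)h'(Z_k)]=(k-1)\E[Z_kh(Z_k)]$ for every Lipschitz function $h$ on $[-1,1]$. We take $h(z)=(s+z)_+^{n-1}$ and write $1-z^2=1-s^2+2s(s+z)-(s+z)^2$. This yields
$$
(n-1)(1-s^2)\frac{F_{n-2}}{F_{n-1}}=(k-1)\mu+(n-1)(\mu-s).
$$
On the other hand, $\mu'=(n-1)\big(1-(s+\mu)F_{n-2}/F_{n-1}\big)$. Combining the two identities, we get
\begin{equation}\label{Riccati}
(1-s^2)\mu'=N(s,\mu),\qquad N(s,t):=(n-1)(1-t^2)-(k-1)t(s+t).
\end{equation}

\textit{Step 2: an equation governing the sign of $\varphi'$.} For $b>0$ we put
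$$
s(b)=\alpha(b^{-1}-b^{p-1}),\qquad\nu(b)=p\alpha b^{p-1},\qquad\tau(b)=1+\frac{b^{-p}-1}p.
$$
Then $-bs'=s+\nu=\nu\tau>0$, and $s$ decreases from $+\infty$ to $-\infty$. Define $b_1<1<b_*$ by $s(b_1)=1$ and $s(b_*)=-1$. We have $\varphi=0$ on $[b_*,\infty)$. On $(0,b_*)$ we have $\varphi=b^nF_n(s)$, and so
$$
\varphi'=nb^{n-1}F_{n-1}(s)\,\delta,\qquad\text{where}\quad\delta(b):=\mu(s(b))-\nu(b).
$$
Note that $\delta(1)=0$. Moreover,
\begin{equation}\label{ends}
\delta<0\ \text{ near }0\text{ and near }b_*.
\end{equation}
Indeed, near $0$ we have $\mu(s(b))=O(b)$ and $p<2$, while $\nu(b_*)>-s(b_*)=1\geq\mu$.

Since $b\delta'=-\nu\tau\mu'(s)-(p-1)\nu$, equation \eqref{Riccati} gives
\begin{equation}\label{delta-ODE}
(s^2-1)\,b\,\delta'=\nu\tau\,(W-B\delta),
\end{equation}
where
$$
W=N(s,\nu)+(p-1)\frac{1-s^2}\tau,\qquad B=(n+k-2)(\mu+\nu)+(k-1)s.
$$
On each of the intervals $(0,b_1)$ and $(b_1,b_*)$ we multiply $\delta$ by a positive integrating factor for the linear equation \eqref{delta-ODE}, and we call the product $\tilde\delta$. Then
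\begin{equation}\label{signs}
{\rm sign}\,\tilde\delta'={\rm sign}\,W\ \text{ on }(0,b_1),\qquad{\rm sign}\,\tilde\delta'=-{\rm sign}\,W\ \text{ on }(b_1,b_*).
\end{equation}
At $b_1$, the left-hand side of \eqref{delta-ODE} vanishes and $B>0$. Hence
\begin{equation}\label{sign-b1}
{\rm sign}\,\delta(b_1)={\rm sign}\,W(b_1).
\end{equation}

\textit{Step 3: the sign of $W$.} Substituting $s=\nu(\tau-1)$, we find that
$$
\frac W{\nu^2}=(\nu^{-2}-1)\Big(n-1+\frac{p-1}\tau\Big)-(k+p-2)\tau+2(p-1).
$$
Since $b^{-p}=1+p(\tau-1)$, the function $W$ has the same sign as
$$
\frac{\big(1+p(\tau-1)\big)^{\frac{2(p-1)}p}}{p^2\alpha^2}-1-\frac{\tau\big((k+p-2)\tau-2(p-1)\big)}{(n-1)\tau+p-1}.
$$
This expression is strictly concave in $\tau$. Indeed, $0<2(p-1)/p<1$. Furthermore, the last fraction is the sum of an affine function and of $c/((n-1)\tau+p-1)$, where $c$ is the value of its numerator at $\tau=-\frac{p-1}{n-1}$, and this value is positive. Since $\tau$ is strictly monotone in $b$, we conclude that
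\begin{equation}\label{no-pattern}
\text{there are no }\xi_1<\xi_2<\xi_3\text{ with }W(\xi_1)\geq0,\ W(\xi_2)\leq0,\ W(\xi_3)\geq0.
\end{equation}

\textit{Step 4: conclusion.} We claim that $\delta$ also has property \eqref{no-pattern}. Assume by contradiction that $t_1<t_2<t_3$ in $(0,b_*)$ satisfy $\delta(t_1)\geq0$, $\delta(t_2)\leq0$ and $\delta(t_3)\geq0$. We apply the mean value theorem to $\tilde\delta$, together with \eqref{ends} and \eqref{signs}; if one of the points $t_i$ equals $b_1$, we use \eqref{sign-b1} instead.

Suppose first that $t_2\leq b_1$. We find $\xi_1<t_1$ with $W(\xi_1)>0$, and $\xi_2\in(t_1,t_2]$ with $W(\xi_2)\leq0$. We also find a point $\xi_3$ with $W(\xi_3)\geq0$; it lies in $(t_2,t_3]$ if $t_3\leq b_1$, and in $(t_3,b_*)$ otherwise.

Suppose next that $t_2>b_1$. We find $\xi_3>t_3$ with $W(\xi_3)>0$, and $\xi_2\in(t_2,t_3)$ with $W(\xi_2)\leq0$. We also find a point $\xi_1$ with $W(\xi_1)\geq0$; it lies in $[t_1,t_2)$ if $t_1\geq b_1$, and in $(0,t_1)$ otherwise. Both cases contradict \eqref{no-pattern}, which proves the claim.

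By Rolle's theorem, $\delta(b_0)=0$ for some $b_0\in(0,1)$. Since also $\delta(1)=0$, the claim implies that $\delta<0$ on $(0,b_0)$, $\delta>0$ on $(b_0,1)$, and $\delta<0$ on $(1,b_*)$. Thus $\varphi$ is strictly decreasing on $[0,b_0]$, strictly increasing on $[b_0,1]$, and strictly decreasing on $[1,b_*]$. This proves \eqref{one-dim-ineq}, together with its equality case. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{AFM} V. Agostiniani, M. Fogagnolo, L. Mazzieri, \textit{Minkowski inequalities via nonlinear potential theory}. Arch. Ration. Mech. Anal. 244 (2022), 51--85.

\bibitem{Allard} W. K. Allard, \textit{On the first variation of a varifold}. Ann. of Math. (2) 95 (1972), 417--491.

\bibitem{BK} Z. M. Balogh, A. Krist\'aly, \textit{Logarithmic-Sobolev inequalities on non-compact Euclidean submanifolds: sharpness and rigidity}. arXiv preprint, 2024.

\bibitem{Brendle} S. Brendle, \textit{The isoperimetric inequality for a minimal submanifold in Euclidean space}. J. Amer. Math. Soc. 34 (2021), 595--603.

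\bibitem{Brendle-log} S. Brendle, \textit{The logarithmic Sobolev inequality for a submanifold in Euclidean space}. Comm. Pure Appl. Math. 75 (2022), 449--454.

\bibitem{BE} S. Brendle, M. Eichmair, \textit{Proof of the Michael--Simon--Sobolev inequality using optimal transport}. J. Reine Angew. Math. 804 (2023), 1--10.

\bibitem{Cabre} X. Cabr\'e, \textit{Elliptic PDE's in probability and geometry: symmetry and regularity of solutions}. Discrete Contin. Dyn. Syst. 20 (2008), 425--457.

\bibitem{CM} J. S. Case, D. Mengesha, \textit{The sharp $L^2$-Michael--Simon inequality}. arXiv:2610.12309.

\bibitem{Chen} B.-Y. Chen, \textit{On the total curvature of immersed manifolds, I: an inequality of Fenchel--Borsuk--Willmore}. Amer. J. Math. 93 (1971), 148--162.

\bibitem{DHMT} J. Dalphin, A. Henrot, S. Masnou, T. Takahashi, \textit{On the minimization of total mean curvature}. J. Geom. Anal. 26 (2016), 2729--2750.

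\bibitem{EHL} P. Exner, E. M. Harrell, M. Loss, \textit{Optimal eigenvalues for some Laplacians and Schr\"odinger operators depending on curvature}. Oper. Theory Adv. Appl. 108, Birkh\"auser, 1999, 47--58.

\bibitem{FM} M. Fogagnolo, L. Mazzieri, \textit{A sharp total mean curvature inequality in $\R^3$}. arXiv:2612.06586.

\bibitem{GL} P. Guan, J. Li, \textit{The quermassintegral inequalities for $k$-convex starshaped domains}. Adv. Math. 221 (2009), 1725--1732.

\bibitem{HX} B.-X. Han, Z.-F. Xu, \textit{Optimal transport and the ABP method in higher codimension}. arXiv:2608.27248.

\bibitem{LL} J. Li, X. Li, \textit{Minkowski inequality for surfaces}. arXiv:2612.06212.

\bibitem{MP} R. J. McCann, B. Pass, \textit{Optimal transportation between unequal dimensions}. Arch. Ration. Mech. Anal. 238 (2020), 1475--1520.

\bibitem{MW} \textit{Mean width and the Minkowski inequality for closed embedded surfaces}. arXiv:2612.11337.

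\bibitem{MS} J. H. Michael, L. M. Simon, \textit{Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$}. Comm. Pure Appl. Math. 26 (1973), 361--379.

\bibitem{Wang} K.-H. Wang, \textit{Optimal transport approach to Michael--Simon--Sobolev inequalities in manifolds with intermediate Ricci curvature lower bounds}. arXiv:2209.06796.

\end{thebibliography}

\end{document}
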